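\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,bm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bb}{\bm{b}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bs}{\mathfrak{b}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\ninv}{\operatorname{ninv}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cont}{\operatorname{cont}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

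\begin{document}

\title[A short proof of the MMP for adjoint foliated structures]{A short proof of the existence of the minimal model program for algebraically integrable adjoint foliated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cascini, Han, Liu, Meng, Spicer, Svaldi, and Xie proved that the minimal model program can be run for $\Qq$-factorial klt algebraically integrable adjoint foliated structures. We give a short proof which does not use the minimal model program for foliations.

The point is that a nef divisor of the form $K+A$, with $K$ the canonical divisor of the structure and $A$ ample, is proportional to the log canonical divisor of an ordinary klt pair plus an ample divisor. This follows from toroidalization and Kawamata--Viehweg vanishing. It reduces the cone theorem, the contraction theorem, and the existence of flips to their classical versions.
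\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

The ground field is $\mathbb C$ throughout.

For a foliation $\Ff$ on a variety $X$, the divisors $tK_{\Ff}+(1-t)K_X$ often behave better than $K_{\Ff}$ itself. They were studied on surfaces by Pereira--Svaldi \cite{PS19} and Spicer--Svaldi \cite{SS23}. In arbitrary dimension, Cascini, Han, Liu, Meng, Spicer, Svaldi, and Xie proved the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{CHL+24}}]\label{thm: main}
Suppose that $X$ is a smooth projective variety and that $\Ff$ is an algebraically integrable foliation on $X$ with lc singularities. For every real number $t\in[0,1]$, a $(tK_{\Ff}+(1-t)K_X)$-MMP can be run.
\end{thm}

The purpose of this paper is to give a short proof of Theorem \ref{thm: main} and of its general form, Theorem \ref{thm: mmp}, which allows singular varieties, real boundaries, nef parts, and a base.

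The proof in \cite{CHL+24} starts from the MMP for algebraically integrable foliations and for generalized pairs \cite{ACSS21,CHLX23,LMX24}. It constructs qdlt modifications, establishes adjunction, and proves the cone theorem by foliated bend and break and induction on dimension. Birational contractions are then obtained by running two further MMPs and comparing Nakayama--Zariski decompositions. The sequel \cite{CHL+25} builds on these results, and \cite{MV26} adapts the strategy to co-rank one foliations on threefolds.

None of these steps is needed here. Besides standard facts on toroidal morphisms, linear systems, and convex cones, we use toroidalization, Kawamata--Viehweg vanishing, and the MMP for ordinary klt pairs. The earlier proof depends on all three as well. The case $t=1$, due to Liu--Meng--Xie \cite{LMX24}, is reproved along the way.

\medskip

\noindent\textbf{Reduction to klt pairs.} The definitions are recalled in Section \ref{sec: prelim}. Whenever an adjoint foliated structure $(X,\Ff,B,\Mm,t)/U$ is given, we write
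$$K:=tK_{\Ff}+(1-t)K_X+B+\Mm_X.$$
Everything will follow from the next statement, which appears to be new.

\begin{thm}[Reduction to klt pairs]\label{thm: reduction}
Suppose that $(X,\Ff,B,\Mm,t)/U$ is a klt algebraically integrable adjoint foliated structure with $t<1$, and that $A$ is a nef$/U$ and big$/U$ $\Rr$-divisor such that $K+A$ is nef$/U$. Then for every sufficiently small $\delta>0$ there is a klt pair $(X,\Delta)$ such that
$$\frac{1}{1-t}(K+A)\sim_{\Rr,U}K_X+\Delta+(1-\delta)A.$$
\end{thm}

In particular, the ambient variety of a klt structure is \emph{potentially klt}, meaning that it carries a klt pair (Corollary \ref{cor: potentially klt}). So the next three theorems apply to all klt algebraically integrable structures.

\medskip

\noindent\textbf{MMP for adjoint foliated structures.} In Theorems \ref{thm: cone}--\ref{thm: flip}, we assume that $(X,\Ff,B,\Mm,t)/U$ is an lc algebraically integrable adjoint foliated structure and that $X$ is potentially klt.

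\begin{thm}[Cone theorem]\label{thm: cone}
Denote by $R_j$, $j\in\Lambda$, the $K$-negative extremal rays of $\NE(X/U)$.
\begin{enumerate}
\item $\NE(X/U)=\NE(X/U)_{K\geq 0}+\sum_{j\in\Lambda}R_j$.
\item Every $R_j$ contains the class of a rational curve $C_j$ with $0<-K\cdot C_j\leq 2\dim X$.
\item If $A$ is an ample$/U$ $\Rr$-divisor, then only finitely many $R_j$ are $(K+A)$-negative. Together with $\NE(X/U)_{K+A\geq 0}$ they generate $\NE(X/U)$.
\item Every $K$-negative extremal face has a rational supporting function.
\end{enumerate}
\end{thm}

\begin{thm}[Contraction theorem]\label{thm: cont}
Every $K$-negative extremal ray $R$ of $\NE(X/U)$ is $(K_X+\Delta)$-negative for some klt pair $(X,\Delta)$. Hence there is a contraction $\cont_R\colon X\to T$ over $U$ which contracts exactly the curves over $U$ with class in $R$, and every line bundle of degree zero on $R$ is pulled back from $T$.
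\end{thm}

\begin{thm}[Existence of flips]\label{thm: flip}
Suppose that $\cont_R\colon X\to T$ is birational. Then there is a small projective birational morphism $X^+\to T$ from a normal variety such that the strict transform of $K$ on $X^+$ is $\Rr$-Cartier and ample$/T$. In particular, $K$-flips exist. Moreover:
\begin{enumerate}
\item $X^+$ is potentially klt. The induced adjoint foliated structure on $X^+$ is lc, and it is klt if the one on $X$ is klt.
\item If $X$ is $\Qq$-factorial, then so is $X^+$. In this case, either $\cont_R$ is small and $\rho(X^+/U)=\rho(X/U)$, or $X^+=T$ and $\rho(X^+/U)=\rho(X/U)-1$.
\end{enumerate}
\end{thm}

\begin{thm}[Existence of MMP]\label{thm: mmp}
Suppose that an algebraically integrable adjoint foliated structure $(X,\Ff,B,\Mm,t)/U$ is klt, or that it is lc and $X$ is potentially klt. Then a $K$-MMP$/U$ can be run, with any choice of negative extremal ray at each step. The klt condition and $\Qq$-factoriality are each preserved.
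\end{thm}

Theorems \ref{thm: cont}--\ref{thm: mmp} contain \cite[Theorems 1.4--1.6]{CHL+24} and their later extensions \cite[Theorems 2.1.3 and 2.1.4]{CHL+25}. As in those statements, termination is not asserted. We prove the cone theorem in the generality in which the MMP is run. The version in \cite[Theorem 1.3]{CHL+24} also allows arbitrary singularities. We neither use nor reprove that extension, the adjunction formula, or the existence of qdlt modifications.

\medskip

\noindent\textbf{Base-point-freeness.} Theorem \ref{thm: reduction} also gives the following result of \cite[Theorem 2.1.2]{CHL+25}. Taking for $H$ a multiple of $K$ recovers \cite[Theorem 1.7]{CHL+24}.

\begin{thm}[Base-point-freeness]\label{thm: bpf}
Suppose that $(X,\Ff,B,\Mm,t)/U$ is a klt algebraically integrable adjoint foliated structure, $H$ is a nef$/U$ $\Rr$-divisor, and $aH-K$ is nef$/U$ and big$/U$ for some $a>0$. Then $H$ is semi-ample$/U$. If $H$ is Cartier, then $\Oo_X(mH)$ is globally generated$/U$ for all integers $m\gg0$.
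\end{thm}

\noindent\textbf{Sketch of the proof.} Take $B=0$, $\Mm=\bm0$, and $U$ a point. We pass to a resolution $W\to X$ on which the foliation is induced by a toroidal morphism $f\colon(W,\Sigma)\to(Z,\Sigma_Z)$, and we omit pullbacks to $W$ from the notation. Put $c:=t/(1-t)$. Then
$$\frac{1}{1-t}(K+A)=K_W+\Xi+A+cL,\qquad L:=K_{\Ff_W}+\Theta+A,$$
for suitable exceptional divisors $\Xi$ and $\Theta\geq0$. We want to replace $L$, after a small perturbation, by an effective divisor $N$ such that $(W,\Xi+cN)$ is sub-klt.

Locally over $Z$ this is easy. There is an explicit effective divisor $E$, supported on $\Sigma$, such that $L-E\sim_{\Rr,Z}K+A$. Thus $L-E$ is nef$/Z$. The klt hypothesis says exactly that the coefficients of $\Xi+cE$ are less than $1$.

It remains to show that the base ideals of $L$ are asymptotically no worse than its base ideals over $Z$ (Proposition \ref{prop: base ideals}). For a klt log canonical divisor plus an ample divisor, an argument of Popa--Schnell shows this after adding $\dim Z+1$ hyperplane sections of $Z$. We apply it to the $r$-th fiber power of $f$ and restrict to the diagonal. This multiplies $L$ by $r$, while the error term coming from $Z$ does not depend on $r$. For large $r$ the error is absorbed by the ample part of $L$.

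\medskip

\noindent\textbf{Relation to earlier work.} The decomposition displayed above comes from \cite{CHL+24}, where a foliated MMP is run to make $L$ nef, so that it can serve as the nef part of a generalized pair. The principle that the positivity of $K_{\Ff_W}$ can be tested over $Z$ is due to Ambro--Cascini--Shokurov--Spicer \cite{ACSS21}, who derive it from their cone theorem. The closest antecedent of Theorem \ref{thm: reduction} is the Fano type theorem \cite[Theorem 2.4.2]{CHL+25}. It shows in hindsight that every extremal contraction is one for a klt pair, but it is proved after the adjoint MMP has been constructed.

Lemma \ref{lem: ps} and its proof are a relative variant of \cite[Variants 1.5, 1.6 and Theorem 1.7]{PS14}. The use of fiber powers is Viehweg's \cite{Vie83}. These two tools were combined in \cite{PS14} to prove weak positivity, and by Fujino \cite{Fuj16}, on weakly semistable models, to prove nefness of direct images. An analytic relative of Proposition \ref{prop: base ideals} is the positivity of relative Bergman kernels \cite{BP08}. Positivity of direct images has been applied to foliations by Druel \cite{Dru17} and Campana--P\u{a}un \cite{CP19}. What we add is the observation that this method controls base ideals along all fibers, precisely enough to produce the klt boundary of Theorem \ref{thm: reduction}.

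\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec: prelim} contains the definitions and the quoted results. Section \ref{sec: base ideals} compares base ideals, and Section \ref{sec: reduction} proves Theorem \ref{thm: reduction}. The other theorems are deduced in Sections \ref{sec: cone}--\ref{sec: mmp}.

\section{Preliminaries}\label{sec: prelim}

Our terminology for pairs is that of \cite{KM98,BCHM10}. Varieties are quasi-projective and boundaries have real coefficients. We say \emph{sub-klt} when the boundary is allowed to have negative coefficients. A \emph{supporting function} of a face $F$ of $\NE(X/U)$ is a nef$/U$ $\Rr$-divisor $H$ with $F=\NE(X/U)\cap H^\perp$. It is \emph{rational} if $H$ is a $\Qq$-divisor. A ray with a supporting function is \emph{exposed}.

\subsection{Base ideals}

\begin{nota}\label{nota: base ideal}
For a projective morphism $\pi\colon V\to S$ and a Cartier divisor $L$ on $V$, the ideal $\bs(L/S)\subset\Oo_V$ is defined by the condition that $\pi^*\pi_*\Oo_V(L)\to\Oo_V(L)$ has image $\bs(L/S)\cdot\Oo_V(L)$. Multiplying and pulling back sections gives the following properties.
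\begin{enumerate}
\item $\bs(L_1/S)\cdot\bs(L_2/S)\subset\bs(L_1+L_2/S)$.
\item If $V'\to S'$ is projective and $h\colon V'\to V$ lies over a morphism $S'\to S$, then $\bs(L/S)\cdot\Oo_{V'}\subset\bs(h^*L/S')$.
\item If $E\geq0$ is Cartier and $L-E$ is globally generated$/S$, then $\Oo_V(-E)\subset\bs(L/S)$.
\end{enumerate}
\end{nota}

\subsection{Foliations}

A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\Ff\subset T_X$ closed under the Lie bracket, and $K_{\Ff}$ is a divisor with $\Oo_X(-K_{\Ff})\cong\det\Ff$. It is \emph{algebraically integrable} if it is generically the relative tangent sheaf of a dominant rational map $X\dashrightarrow Z$. It induces a foliation $\Ff_Y$ on each birational model $Y$ of $X$. Canonical divisors on different models are chosen compatibly.

A prime divisor $P$ is \emph{invariant} if the local sections of the foliation preserve its ideal. We put $\epsilon_{\Ff}(P):=0$ in this case and $\epsilon_{\Ff}(P):=1$ otherwise. Every $\Rr$-divisor splits as $D=D^{\inv}+D^{\ninv}$ into its invariant and non-invariant components.

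\begin{defn}[\cite{CHL+24}]\label{defn: afs}
Let $X$ be a normal variety, projective over $U$, with a foliation $\Ff$. Let $B\geq0$ be an $\Rr$-divisor and $t\in[0,1]$. Let $\Mm$ be a nef$/U$ $\bb$-divisor, that is, one which descends to a nef$/U$ $\Rr$-Cartier $\Rr$-divisor on some model. We call $(X,\Ff,B,\Mm,t)/U$ an \emph{adjoint foliated structure} if $K=tK_{\Ff}+(1-t)K_X+B+\Mm_X$ is $\Rr$-Cartier.

For a projective birational morphism $g\colon Y\to X$ with $Y$ normal, define $B_Y$ by
\begin{equation}\label{eq: crepant}
g^*K=tK_{\Ff_Y}+(1-t)K_Y+B_Y+\Mm_Y.
\end{equation}
The \emph{log discrepancy} of a prime divisor $P\subset Y$ is $t\epsilon_{\Ff}(P)+(1-t)-\mult_PB_Y$. The structure is \emph{lc} if all log discrepancies are non-negative, and \emph{klt} if all are positive.
\end{defn}

\begin{rem}\label{rem: basic}
(1) For fixed $X$ and $\Ff$, log discrepancies are affine functions of $(B,\Mm,t)$. So a convex combination of lc structures is lc, and it is klt if a klt structure occurs in it with positive weight.

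(2) For a klt algebraically integrable structure we may always assume that $t<1$. Indeed, if $\Ff\neq T_X$, then $X$ contains an invariant prime divisor, whose log discrepancy is at most $1-t$. If $\Ff=T_X$, then neither $K$ nor the log discrepancies depend on $t$.
\end{rem}

\subsection{Toroidal morphisms}\label{subsec: toroidal}

Let $W$ and $Z$ be smooth varieties with reduced simple normal crossing divisors $\Sigma$ and $\Sigma_Z$. A dominant morphism $f\colon(W,\Sigma)\to(Z,\Sigma_Z)$ is \emph{toroidal} if, for each closed point $w\in W$, there are formal coordinates $x_i$ at $w$ and $z_j$ at $f(w)$ such that $\Sigma=\{\prod x_i=0\}$, $\Sigma_Z=\{\prod z_j=0\}$, and each $f^*z_j$ is a monomial in the $x_i$. The coordinates are not required to vanish at the given points.

\begin{thm}[{\cite[Theorem 2.1]{AK00}, \cite[Theorem 1.1]{ADK13}}]\label{thm: toroidalization}
Let $X_1\to Z_1$ be a dominant morphism of varieties and $Y\subsetneq X_1$ a closed subset. There are projective birational morphisms $W\to X_1$ and $Z\to Z_1$, and a toroidal morphism $f\colon(W,\Sigma)\to(Z,\Sigma_Z)$ compatible with them, such that $W\setminus\Sigma$ is mapped isomorphically onto an open subset of $X_1\setminus Y$.
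\end{thm}

\begin{lem}\label{lem: canonical}
If $f\colon(W,\Sigma)\to(Z,\Sigma_Z)$ is toroidal and $\Ff_W$ is the foliation induced by $f$, then $\Sigma^{\inv}=\Supp f^*\Sigma_Z$ and
$$K_{\Ff_W}+\Sigma^{\ninv}\sim K_W+\Sigma-f^*(K_Z+\Sigma_Z).$$
\end{lem}

\begin{proof}
Consider a component $\{x_i=0\}$ of $\Sigma$. If $x_i$ occurs in some $f^*z_j$, then this component lies over $\Sigma_Z$ and is invariant. Otherwise $\partial/\partial x_i$ is a section of $\Ff_W$ transverse to it. This proves the first assertion.

Since $f$ is dominant, the matrix of exponents has rank $\dim Z$. Hence the map $T_W(-\log\Sigma)\to f^*T_Z(-\log\Sigma_Z)$ is surjective. Its kernel is $\Ff_W\cap T_W(-\log\Sigma)$. This has colength one in $\Ff_W$ at the generic points of $\Sigma^{\ninv}$, and equals $\Ff_W$ at all other points of codimension one. Taking determinants gives the formula.
\end{proof}

In Lemma \ref{lem: fiber power} we use the following facts on fine and saturated (fs) log schemes of finite type over $\mathbb C$; see \cite[\S\S1--3]{Kat89} and \cite[Chapters III and IV]{Ogu18}.
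\begin{itemize}
\item Toroidal morphisms are log smooth. Log smoothness is preserved by composition and by fs base change, and relative log differentials commute with fs base change.
\item An fs fiber product is finite over the ordinary one, and agrees with it where the log structures are trivial.
\item Let $V$ be log smooth over $\mathbb C$, and let $\Sigma_V$ be the reduced locus where its log structure is non-trivial. Then $(V,\Sigma_V)$ is \'etale locally a toric variety with its toric boundary. In particular, it is lc, $V\setminus\Sigma_V$ is smooth and dense, and the sheaf of log differentials has determinant $\Oo_V(K_V+\Sigma_V)$.
\end{itemize}

\subsection{Classical results}

We use Kawamata--Viehweg vanishing in the following form \cite[Theorem 1-2-3]{KMM87}. Let $h\colon V\to S$ be projective with $V$ smooth, and let $L$ be a Cartier divisor. Suppose that $L-K_V-\Gamma$ is nef$/S$ and big$/S$, where $\Gamma$ is a $\Qq$-divisor with simple normal crossing support and coefficients in $[0,1)$. Then $R^ih_*\Oo_V(L)=0$ for $i>0$.

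The next theorem is not needed before Section \ref{sec: cone}.

\begin{thm}\label{thm: classical}
Let $(X,\Delta)$ be a klt pair, projective over $U$. In (1)--(3), $R$ is a $(K_X+\Delta)$-negative extremal ray of $\NE(X/U)$.
\begin{enumerate}
\item $R$ is spanned by a rational curve $C$ with $-(K_X+\Delta)\cdot C\leq2\dim X$.
\item There is a contraction $\cont_R\colon X\to T$ with the two properties stated in Theorem \ref{thm: cont}.
\item If $\cont_R$ is birational, then $(X,\Delta)$ has a log canonical model $(X^+,\Delta^+)$ over $T$, which is klt. If $X$ is $\Qq$-factorial, then $X^+$ has the properties stated in Theorem \ref{thm: flip}(2).
\item If $H$ is a nef$/U$ $\Rr$-divisor and $aH-(K_X+\Delta)$ is nef$/U$ and big$/U$ for some $a>0$, then the conclusions of Theorem \ref{thm: bpf} hold for $H$.
\end{enumerate}
\end{thm}

For (1) and (2), see \cite{Kaw91} and \cite[Theorem 1.1]{Fuj11}. For (3), see \cite[Theorem 1.2]{BCHM10} and \cite[\S5-1]{KMM87}. For (4), use Kodaira's lemma to make $aH-(K_X+\Delta)$ ample$/U$, and apply \cite[Theorems 13.1 and 17.1]{Fuj11}.

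\section{Comparison of base ideals}\label{sec: base ideals}

\subsection{Klt pairs}

The following argument is due to Popa and Schnell \cite{PS14}. We include it because we need it over a base $S$. What matters is that the twist by $H$ does not depend on $V$.

\begin{lem}\label{lem: ps}
Let $(V,\Gamma)$ be a klt pair with rational coefficients, projective over $S$. Let $f\colon V\to Z$ be a morphism to a projective variety of dimension $q$, and let $H$ be a very ample divisor on $Z$. Suppose that $L$ is a $\Qq$-Cartier $\Qq$-divisor such that
$$A:=L-(K_V+\Gamma)-(q+1)f^*H$$
is ample$/S$. Then $\bs(mL/S)=\bs(mL/S\times Z)$ for every positive integer $m$ such that $mL$ is Cartier.
\end{lem}

\begin{proof}
We may assume that $S$ is affine. Let $\varphi\colon V\to S\times Z$ be the induced projective morphism, let $\Ee:=\varphi_*\Oo_V(mL)$, and write $\Ee(j)$ for its twist by $jH$. It suffices to show that $\Ee$ is globally generated, and we may assume that $\Ee\neq0$. The sheaf $\Ee(\ell)$ is globally generated for $\ell\gg0$. So we suppose that $\Ee(\ell)$ is globally generated for some $\ell\geq1$, and prove the same for $\Ee(\ell-1)$.

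Let $\mu\colon V'\to V$ be a log resolution of $(V,\Gamma)$ and of $\bs(mL/S\times Z)$. Write
$$K_{V'}+\Gamma'=\mu^*(K_V+\Gamma),\qquad\bs(mL/S\times Z)\cdot\Oo_{V'}=\Oo_{V'}(-F),\qquad H':=\mu^*f^*H.$$
By assumption, $P:=m\mu^*L-F+\ell H'$ is base-point-free. Put
$$G:=\Gamma'+\frac{m-1}{m}F,\qquad L_j:=m\mu^*L-\lfloor G\rfloor+jH'.$$
The coefficients of $\Gamma'$ are less than $1$, so $\lfloor G\rfloor\leq F$. Also $\mu_*\lfloor G\rfloor\geq0$, since $\Gamma\geq0$. Therefore
$$\Ee=(\varphi\mu)_*\Oo_{V'}(m\mu^*L-F)\subset(\varphi\mu)_*\Oo_{V'}(L_0)\subset\Ee,$$
and so $(\varphi\mu)_*\Oo_{V'}(L_j)=\Ee(j)$ for all $j$. On the other hand,
$$L_j-K_{V'}-\{G\}=\mu^*A+\frac{m-1}{m}P+\Big(j+q+1-\frac{m-1}{m}\ell\Big)H'.$$
For $j\geq\ell-1-q$, the right-hand side is nef and big both over $S$ and over $S\times Z$. Kawamata--Viehweg vanishing for these two morphisms gives
$$H^i(S\times Z,\Ee(j))=H^i(V',\Oo_{V'}(L_j))=0\qquad(i>0,\ j\geq\ell-1-q).$$
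Coherent cohomology on $S\times Z$ vanishes in degrees greater than $q$. Hence $H^i(S\times Z,\Ee(\ell-1-i))=0$ for all $i>0$. By Castelnuovo--Mumford regularity over $S$ \cite[Example 1.8.24]{Laz04}, the sheaf $\Ee(\ell-1)$ is globally generated.
\end{proof}

\subsection{Toroidal foliations}

In this subsection, $f\colon(W,\Sigma)\to(Z,\Sigma_Z)$ is a toroidal morphism, $Z$ is projective, and $W$ is projective over $U$. We let $\Ff_W$ be the foliation induced by $f$, and we fix a $\Qq$-divisor $\Theta$ supported on $\Sigma^{\ninv}$ with coefficients in $[0,1)$. We do not assume that $f$ is proper, equidimensional, or defined over $U$.

\begin{lem}\label{lem: fiber power}
For each $r\geq1$ there are a normal variety $V$, a finite morphism
$$(p_1,\dots,p_r)\colon V\to W\times_Z\dots\times_ZW,$$
and a morphism $\iota\colon W\to V$ with $p_i\iota=\mathrm{id}_W$ for all $i$, with the following property. Put $f_V:=fp_i$. For every sufficiently small rational $\eta>0$ there is a klt pair $(V,\Gamma)$ with rational coefficients such that
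$$K_V+\Gamma\sim_{\Qq}\sum_{i=1}^rp_i^*(K_{\Ff_W}+\Theta)+f_V^*\big(K_Z+(1-\eta)\Sigma_Z\big).$$
\end{lem}

\begin{proof}
Take the $r$-th fs fiber power of $(W,\Sigma)$ over $(Z,\Sigma_Z)$. Let $\iota$ be the diagonal, and let $V$ be the connected component containing its image. Then $V$ is log smooth over $(Z,\Sigma_Z)$, hence over $\mathbb C$. It is the normalization of a component of the ordinary fiber power, and its boundary is $\Sigma_V=\bigcup p_i^{-1}(\Sigma)$. The sheaf of relative log differentials of $f_V$ is the direct sum of the $r$ pullbacks of that of $f$. Taking determinants and using Lemma \ref{lem: canonical}, we get
$$K_V+\Sigma_V\sim\sum p_i^*(K_{\Ff_W}+\Sigma^{\ninv})+f_V^*(K_Z+\Sigma_Z).$$
Thus the required equivalence holds for
$$\Gamma:=\Sigma_V-\sum p_i^*(\Sigma^{\ninv}-\Theta)-\eta f_V^*\Sigma_Z.$$

The coordinates defining $\Sigma^{\ninv}$ do not occur in the local equations of $f$. So, formally locally, the ordinary fiber power has a factor $\mathbb A^k$ whose coordinate hyperplanes are the pullbacks of the components of $\Sigma^{\ninv}$ by the $r$ projections. Normalization does not affect this factor. Hence $\sum p_i^*\Sigma^{\ninv}$ is reduced and has no component in common with $f_V^*\Sigma_Z$. It follows that $\Gamma\geq0$ for small $\eta$.

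Finally, $(V,\Sigma_V)$ is lc, $V\setminus\Sigma_V$ is smooth, and $\Sigma_V-\Gamma$ is an effective $\Qq$-Cartier divisor whose support is all of $\Sigma_V$. Therefore $(V,\Gamma)$ is klt.
\end{proof}

\begin{prop}\label{prop: base ideals}
Let $L$ be a $\Qq$-divisor on $W$ such that $L-(K_{\Ff_W}+\Theta)$ is ample$/U$. Then there is a positive integer $r$ such that
$$\bs(mL/U\times Z)^r\subset\bs(rmL/U)$$
for every positive integer $m$ such that $mL$ is Cartier.
\end{prop}

\begin{proof}
Let $q:=\dim Z$ and let $H$ be very ample on $Z$. Choose $r$ so large that
$$A:=L-(K_{\Ff_W}+\Theta)-\frac1rf^*\big(K_Z+\Sigma_Z+(q+1)H\big)$$
is ample$/U$. Take $(V,\Gamma)$ as in Lemma \ref{lem: fiber power}, and put $L_V:=\sum p_i^*L$. Then
$$L_V-(K_V+\Gamma)-(q+1)f_V^*H\sim_{\Qq}\sum p_i^*A+\eta f_V^*\Sigma_Z.$$
Since $V\to W^r$ is finite, $V$ is projective over $U^r$ and $\sum p_i^*A$ is ample$/U^r$. So the right-hand side is ample$/U^r$ for small $\eta$. By Notation \ref{nota: base ideal}(1)(2) and Lemma \ref{lem: ps},
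$$\prod_{i=1}^r\big(p_i^{-1}\bs(mL/U\times Z)\cdot\Oo_V\big)\subset\bs(mL_V/U^r\times Z)=\bs(mL_V/U^r).$$
Now pull back by $\iota$, which lies over the diagonal $U\to U^r$. The left-hand side becomes $\bs(mL/U\times Z)^r$. Since $\iota^*L_V=rL$, the right-hand side becomes an ideal contained in $\bs(rmL/U)$.
\end{proof}

\section{Reduction to klt pairs}\label{sec: reduction}

\begin{proof}[Proof of Theorem \ref{thm: reduction}]
Put $c:=\frac{t}{1-t}$, so that $1+c=\frac1{1-t}$ and $c(1-t)=t$.

\medskip

\noindent\textbf{Step 1}. We decompose $K+A$ on a toroidal model.

Choose a projective birational morphism $X_1\to X$ such that $\Mm$ descends to $X_1$ and the foliation is induced by a dominant morphism from $X_1$ to a projective variety. Apply Theorem \ref{thm: toroidalization}, taking for $Y$ the union of the exceptional locus and the preimage of $\Supp B$. We obtain a resolution $g\colon W\to X$ and a toroidal morphism $f\colon(W,\Sigma)\to(Z,\Sigma_Z)$ inducing $\Ff_W$. Here $Z$ is projective, $\Mm_W$ is nef$/U$, and the divisor $B_W$ defined by \eqref{eq: crepant} is supported on $\Sigma$.

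By the klt hypothesis, the coefficients of $B_W$ are less than $1$ along $\Sigma^{\ninv}$ and less than $1-t$ along $\Sigma^{\inv}$. Let $\Theta$ be the positive part of $B_W^{\ninv}$, and define
\begin{align*}
L&:=K_{\Ff_W}+\Theta+\Mm_W+g^*A,\\
E&:=\Theta+(1-t)\Sigma^{\inv}-B_W,\\
\Xi&:=(1+c)B_W-c\Theta.
\end{align*}
Then the coefficients of $\Theta$ lie in $[0,1)$, $E\geq0$, and $g_*\Xi=B+cB^{\inv}\geq0$. Directly from the definitions,
\begin{align}
(1+c)g^*(K+A)&=K_W+\Xi+\Mm_W+g^*A+cL,\label{eq: split}\\
\Xi+cE&=B_W+t\Sigma^{\inv}.\label{eq: boundary}
\end{align}
The divisor \eqref{eq: boundary} is supported on $\Sigma$ and has coefficients less than $1$. So $(W,\Xi+cE)$ is sub-klt. Moreover, by Lemma \ref{lem: canonical},
\begin{align*}
L-E&=g^*(K+A)+(1-t)(K_{\Ff_W}-K_W-\Sigma^{\inv})\\
&\sim_{\Rr}g^*(K+A)-(1-t)f^*(K_Z+\Sigma_Z).
\end{align*}
Since $K+A$ is nef$/U$, the divisor $L-E$ is nef over $U\times Z$.

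\medskip

\noindent\textbf{Step 2}. We perturb, to obtain ampleness and rational coefficients.

Write $g^*A\sim_{\Rr,U}A_0+J$ with $A_0$ ample$/U$ and $J\geq0$. Let $\delta>0$ be any number small enough that $(W,\Xi+\delta J+cE)$ is sub-klt. We claim that there are $\Qq$-divisors $L'$, $\Theta'$, and $E'\geq0$, with $\Theta'$ supported on $\Sigma^{\ninv}$ and having coefficients in $[0,1)$, such that:
\begin{enumerate}
\item[(a)] $L'-(K_{\Ff_W}+\Theta')$ is ample$/U$;
\item[(b)] $L'-E'$ is ample over $U\times Z$;
\item[(c)] $A':=\Mm_W+\delta A_0+c(L-L')$ is ample$/U$;
\item[(d)] $(W,\Xi+\delta J+cE')$ is sub-klt.
\end{enumerate}
Indeed, choose $\varepsilon>0$ with $c\varepsilon<\delta$. By Step 1, conditions (a)--(d) hold for the $\Rr$-divisors $(L',\Theta',E')=(L+\varepsilon A_0,\Theta,E)$. The conditions are open, so we may replace each non-zero coefficient of these three divisors by a nearby rational number.

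\medskip

\noindent\textbf{Step 3}. We replace $L'$ by an effective divisor.

By (b) and Notation \ref{nota: base ideal}(3), we have $\Oo_W(-mE')\subset\bs(mL'/U\times Z)$ for all sufficiently divisible $m$. By (a) and Proposition \ref{prop: base ideals}, there is an integer $n>c$ such that $nL'$ and $nE'$ are Cartier and
\begin{equation}\label{eq: key}
\Oo_W(-nE')\subset\bs(nL'/U).
\end{equation}
After twisting $nL'$ by a sufficiently ample divisor on $U$, we find a finite-dimensional linear system with base ideal $\bs(nL'/U)$. Let $N\sim_UnL'$ be a general member.

Let $\nu\colon W'\to W$ be a log resolution of this ideal and of $\Sigma+J$. Then $\nu^*N=F+N'$, where $F$ is the fixed part and $N'$ is a general member of a base-point-free system. By \eqref{eq: key}, $F\leq n\nu^*E'$. Since $c/n<1$, condition (d) and Bertini's theorem show that $(W,\Xi+\delta J+\frac cnN)$ is sub-klt. By (c), we may then choose a general $0\leq A''\sim_{\Rr,U}A'$ such that $(W,\Delta_W)$ is sub-klt, where
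$$\Delta_W:=\Xi+\delta J+\frac cnN+A''.$$

\medskip

\noindent\textbf{Step 4}. We descend to $X$.

By the definition of $A'$ and by \eqref{eq: split},
$$K_W+\Delta_W\sim_{\Rr,U}K_W+\Xi+\Mm_W+\delta g^*A+cL=g^*\big((1+c)(K+A)-(1-\delta)A\big).$$
Thus $K_W+\Delta_W=g^*D$ for an $\Rr$-Cartier $\Rr$-divisor $D\sim_{\Rr,U}(1+c)(K+A)-(1-\delta)A$. Put $\Delta:=g_*\Delta_W$. Then $\Delta\geq g_*\Xi\geq0$ and $K_X+\Delta=D$. Since $(W,\Delta_W)$ is sub-klt, $(X,\Delta)$ is klt.
\end{proof}

\begin{cor}[{cf.\ \cite[Theorem 1.10(1)]{CHL+24}}]\label{cor: potentially klt}
The ambient variety of a klt algebraically integrable adjoint foliated structure is potentially klt.
\end{cor}

\begin{proof}
By Remark \ref{rem: basic}(2) we may assume that $t<1$. Apply Theorem \ref{thm: reduction} to any $A$ such that $A$ and $K+A$ are ample$/U$.
\end{proof}

The passage from lc to klt structures in the next proof is the one used in \cite[Theorem 6.3, Step 1]{CHL+24}.

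\begin{cor}\label{cor: lc}
Suppose that $(X,\Ff,B,\Mm,t)/U$ is an lc algebraically integrable adjoint foliated structure and $X$ is potentially klt. Let $A$ be an ample$/U$ $\Rr$-divisor such that $K+A$ is nef$/U$, and let $\theta\in[0,1)$. Then there are a klt pair $(X,\Delta)$ and a real number $a>0$ such that
$$a(K+A)-(K_X+\Delta)-\theta A$$
is ample$/U$.
\end{cor}

\begin{proof}
Let $(X,\Delta_0)$ be klt and let $s\in(0,1)$. By Remark \ref{rem: basic}(1), the structure
$$\big(X,\Ff,(1-s)B+s\Delta_0,(1-s)\Mm,(1-s)t\big)/U$$
is klt. Its parameter is less than $1$, and its canonical divisor is $K_s:=(1-s)K+s(K_X+\Delta_0)$. Put $A_s:=K+A-K_s$, and fix $s$ so small that $A_s-\theta A$ is ample$/U$. Theorem \ref{thm: reduction}, applied to $K_s+A_s=K+A$, gives a klt pair $(X,\Delta)$ and $a>0$ such that
$$a(K+A)-(K_X+\Delta)-\theta A\sim_{\Rr,U}(1-\delta)A_s-\theta A.$$
This is ample$/U$ when $\delta$ is small.
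\end{proof}

\begin{rem}
If $-K$ is ample$/U$, take $A=-K$ and $\theta=0$. Corollary \ref{cor: lc} then says that $X$ is of Fano type over $U$, which is \cite[Theorem 2.4.2]{CHL+25}.
\end{rem}

\section{Cone theorem}\label{sec: cone}

In this section we keep the hypotheses of Theorem \ref{thm: cone} and put $d:=\dim X$. As in \cite{Spi20,CHLX23,CHL+24}, we treat exposed rays first and reach all extremal rays by convexity. We may assume that $\NE(X/U)\neq\{0\}$. Fix an ample$/U$ Cartier divisor, and let $Q\subset\NE(X/U)$ be the compact convex set of classes of degree one with respect to it.

\begin{lem}\label{lem: exposed}
Let $R$ be a $K$-negative exposed ray of $\NE(X/U)$. Then $R$ is $(K_X+\Delta)$-negative for some klt pair $(X,\Delta)$, and it is spanned by a rational curve $C$ with $-K\cdot C\leq2d$.
\end{lem}

\begin{proof}
Let $H$ be a supporting function of $R$. For $\lambda\gg0$, the divisor $A:=\lambda H-K$ is positive on $Q$, hence ample$/U$. Also $K+A=\lambda H$ is nef$/U$ and vanishes on $R$. For each $\theta\in(0,1)$, Corollary \ref{cor: lc} gives a klt pair $(X,\Delta_\theta)$ such that
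$$-(K_X+\Delta_\theta)\cdot\gamma>\theta A\cdot\gamma=-\theta K\cdot\gamma>0\qquad\text{for all }\gamma\in R\setminus\{0\}.$$
This proves the first assertion. By Theorem \ref{thm: classical}(1), $R$ is spanned by a rational curve $C_\theta$ with $-K\cdot C_\theta<2d/\theta$. Let $C$ be a rational curve of minimal degree spanning $R$. Then $-K\cdot C\leq-K\cdot C_\theta<2d/\theta$ for every $\theta$, so $-K\cdot C\leq2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cone}]
Let $A$ be ample$/U$. By Lemma \ref{lem: exposed}, every $(K+A)$-negative exposed ray is spanned by a curve $C$ with $A\cdot C<-K\cdot C\leq2d$. The classes of these curves are lattice points in a compact set. Hence there are only finitely many such rays.

By Straszewicz's theorem \cite[Theorem 18.6]{Roc70}, every extreme point of $Q$ is a limit of exposed points. So every $(K+A)$-negative extremal ray is one of these finitely many exposed rays. Each $R_j$ is $(K+A)$-negative for some ample$/U$ divisor $A$. Therefore each $R_j$ is exposed, and Lemma \ref{lem: exposed} gives (2). Since $Q$ is the convex hull of its extreme points, we also get (1) and (3).

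For (4), let $F$ be a $K$-negative extremal face, and choose $A$ so that $F$ is $(K+A)$-negative. Then $F$ is spanned by finitely many curves, so $F^\perp\subset N^1(X/U)$ is a rational subspace. Let $F'$ be the sum of $\NE(X/U)_{K+A\geq0}$ and of the $(K+A)$-negative extremal rays not contained in $F$. This is a closed subcone of $\NE(X/U)$, and $\NE(X/U)=F+F'$. Since $F$ is extremal, $F'$ meets the linear span of $F$ only in $0$. By separation, the classes in $F^\perp$ which are positive on $F'\cap Q$ form a non-empty open subset of $F^\perp$. Any rational class in this subset is a supporting function of $F$.
\end{proof}

\section{Contraction theorem}\label{sec: contraction}

\begin{proof}[Proof of Theorem \ref{thm: cont}]
The ray $R$ is exposed by Theorem \ref{thm: cone}(4). Apply Lemma \ref{lem: exposed} and Theorem \ref{thm: classical}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bpf}]
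By Remark \ref{rem: basic}(2) we may assume that $t<1$. Theorem \ref{thm: reduction}, with $A:=aH-K$, gives a klt pair $(X,\Delta)$ such that $\frac{a}{1-t}H-(K_X+\Delta)$ is nef$/U$ and big$/U$. Apply Theorem \ref{thm: classical}(4).
\end{proof}

\section{Existence of flips}\label{sec: flips}

\begin{proof}[Proof of Theorem \ref{thm: flip}]
By Theorem \ref{thm: cont}, $R$ is $(K_X+\Delta)$-negative for some klt pair $(X,\Delta)$. Choose $\lambda>0$ such that $K-\lambda(K_X+\Delta)$ vanishes on $R$. As $R$ is spanned by a curve, this divisor is a real linear combination of Cartier divisors vanishing on $R$. These descend to $T$, so
\begin{equation}\label{eq: proportional}
K\sim_{\Rr,T}\lambda(K_X+\Delta).
\end{equation}
Let $(X^+,\Delta^+)$ be the log canonical model of $(X,\Delta)$ over $T$, given by Theorem \ref{thm: classical}(3). Then $X^+$ is potentially klt and (2) holds. The map $X\dashrightarrow X^+$ extracts no divisor. On a common resolution $\alpha\colon Y\to X$, $\beta\colon Y\to X^+$ we have
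$$\alpha^*(K_X+\Delta)=\beta^*(K_{X^+}+\Delta^+)+G,$$
where $G\geq0$ is $\beta$-exceptional.

The divisor $G$ is negative on every curve which is contracted over $T$ but not by $\alpha$. Such curves pass through the general point of the strict transform of any $\cont_R$-exceptional prime divisor. So this strict transform is a component of $G$, and is contracted by $\beta$. Hence $X^+\to T$ is small.

Let $K^+$ be the strict transform of $K$. It is the canonical divisor of the induced structure on $X^+$. By \eqref{eq: proportional}, $K^+\sim_{\Rr,T}\lambda(K_{X^+}+\Delta^+)$ is $\Rr$-Cartier and ample$/T$, and
$$\alpha^*K=\beta^*K^++\lambda G.$$
Since $G\geq0$, it follows from \eqref{eq: crepant} that no log discrepancy decreases from $X$ to $X^+$. This proves (1).
\end{proof}

\section{Existence of MMP for adjoint foliated structures}\label{sec: mmp}

\begin{proof}[Proof of Theorem \ref{thm: mmp}]
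By Corollary \ref{cor: potentially klt}, in both cases the structure is lc and $X$ is potentially klt. If $K$ is nef$/U$, the program stops. Otherwise Theorem \ref{thm: cone} provides a $K$-negative extremal ray, and any such ray can be contracted by Theorem \ref{thm: cont}. If the contraction is not birational, it is a Mori fiber space and the program stops. If it is birational, we pass to the variety $X^+$ of Theorem \ref{thm: flip}. The induced foliation is algebraically integrable, and by Theorem \ref{thm: flip}(1)(2) all the other hypotheses are preserved. So the process can be repeated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The structures $(X,\Ff,0,\bm0,0)$ and $(X,\Ff,0,\bm0,1)$ are lc, because $X$ is smooth and $\Ff$ is lc. By Remark \ref{rem: basic}(1), so is $(X,\Ff,0,\bm0,t)$. Since $X$ is klt, Theorem \ref{thm: mmp} applies.
\end{proof}

\end{document}
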